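\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Hom}{\mathrm{Hom}}
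\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[The Jordan--H\"older property over non-closed fields]{A note on the Jordan--H\"older property\\ over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a non-closed field, each object of an exceptional collection carries a division algebra. Noncommutative motives recover these algebras only one prime at a time. We prove that, on a large class of varieties twisted by a torsor under a semisimple group, all full exceptional collections carry the same division algebras with the same multiplicities. The class contains, in every characteristic, all projective homogeneous varieties under groups which are of inner type or absolutely simple. For inner type we compute the multiplicities and show that they bound those of every exceptional collection, full or not. We also prove that, for the analogous twists of split finite dimensional algebras over a perfect field, the endomorphism algebras of the simple modules are invariant under derived equivalence.
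\end{abstract}

\maketitle

\section{Introduction and statement of results}
Let $k$ be a field, $k_s$ a separable closure, and $\Gamma:=\mathrm{Gal}(k_s/k)$. A subscript $s$ denotes base change to $k_s$. A perfect complex $F$ on a smooth projective $k$-scheme $X$ is {\em exceptional} if $\End(F)$ is a separable\footnote{Separability is automatic, since semiorthogonal components of a smooth dg category are smooth; see \cite[Thm.~3.24]{LS}.} division $k$-algebra and $\Hom(F,F[a])=0$ for $a\neq0$. A sequence $\cF=(F_1,\ldots,F_n)$ of such objects is an {\em exceptional collection} if $\RHom(F_j,F_i)=0$ for $j>i$, and it is {\em full} if it generates $\perf(X)$; see \cite{BDM}. We attach to $\cF$ the following multiset of isomorphism classes of $k$-algebras:
\begin{equation}\label{eq:multiset}
\mathrm{D}(\cF):=\{\End(F_1),\ldots,\End(F_n)\}\,.
\end{equation}
For instance, the Severi--Brauer variety $\mathrm{SB}(A)$ of a central simple algebra $A$ of degree $n$ has a full exceptional collection whose division algebras represent $k,A,\ldots,A^{\otimes(n-1)}$; see \cite{Bernardara}. For other flag varieties see \cite{SvdK,AS}. For del Pezzo surfaces, where these algebras carry birational information, see \cite{AB}.

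When $k$ is algebraically closed and $\cF$ is full, \eqref{eq:multiset} only records the rank of $K_0(X)$. In general one is led to a question of Jordan--H\"older type:

\smallskip

{\em Question: Do all full exceptional collections on $X$ have the same multiset \eqref{eq:multiset}?}

\smallskip

The Jordan--H\"older property fails for general semiorthogonal decompositions; see \cite{BBS,Kuznetsov,HW}. Mutations preserve \eqref{eq:multiset}, and they connect all full exceptional collections on a complex del Pezzo surface \cite{KO}. However, this transitivity is unknown for $\bbP^n$ with $n\geq4$, and it fails for some triangulated categories \cite{CHS}.

The general tool available is the noncommutative motive $U(X)$, which a full exceptional collection decomposes as $\bigoplus_iU(\End(F_i))$. Given central simple algebras $A_i$ and $B_i$, Tabuada and Van den Bergh \cite[Thm.~2.19(iv)]{TV} proved that $\bigoplus_iU(A_i)\simeq\bigoplus_iU(B_i)$ if and only if, for each prime $p$, the $p$-primary parts of the Brauer classes agree up to a permutation {\em depending on $p$}. In particular,
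\begin{equation}\label{eq:relation}
U(k)\oplus U(A\otimes B)\simeq U(A)\oplus U(B)
\end{equation}
whenever $A$ and $B$ have coprime indices. Hence no additive invariant of $X$ can recover \eqref{eq:multiset} in general.

We answer the question affirmatively for a class of twisted forms, first for varieties and then for finite dimensional algebras. Throughout, $G$ is a connected semisimple $k$-group, $\gamma$ is a $G$-torsor over $k$, and ${}_\gamma(-)$ denotes twisting by $\gamma$.

\subsection*{First part}
A finite group is {\em hypoelementary} if, for some prime $p$, it has a normal $p$-subgroup with cyclic quotient. Cyclic groups, $p$-groups and the symmetric group $S_3$ are hypoelementary.

\begin{theorem}\label{thm:main1}
Let $Y$ be a smooth projective $k$-scheme with a $G$-action such that:
\begin{itemize}
\item[(a)] the homomorphism $K_0(Y)\to K_0(Y_s)^\Gamma$ is surjective;
\item[(b)] $\Gamma$ acts on $K_0(Y_s)$ through a finite hypoelementary group.
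\end{itemize}
Let $\cF$ and $\cF'$ be exceptional collections on $X:={}_\gamma Y$, with $\cF'$ full.
\begin{itemize}
\item[(i)] If $\cF$ is full, then $\mathrm{D}(\cF)=\mathrm{D}(\cF')$.
\item[(ii)] If $\Gamma$ acts trivially on $K_0(Y_s)$, then $\mathrm{D}(\cF)$ is a sub-multiset of $\mathrm{D}(\cF')$.
\end{itemize}
\end{theorem}

In item (ii) we do not assume that $\cF$ extends to a full collection. Conditions (a) and (b) hold, with trivial Galois action, whenever $Y$ has a full exceptional collection all of whose algebras are equal to $k$. Homogeneous varieties are also covered:

\begin{corollary}\label{cor:flags}
Let $X$ be a variety of parabolic subgroups of a semisimple $k$-group which is of inner type or absolutely simple. Then all full exceptional collections on $X$ have the same multiset \eqref{eq:multiset}. The same holds whenever $\Gamma$ acts on the Dynkin diagram through a hypoelementary group.
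\end{corollary}
\begin{proof}
Write $X={}_\gamma(G/P)$ with $G$ adjoint and quasi-split. The structure sheaves of the Schubert varieties form a basis of $K_0((G/P)_s)$, which $\Gamma$ permutes through its action on the Dynkin diagram. The sum over an orbit is the class of the push-forward to $G/P$ of the structure sheaf of one Schubert variety, taken over its field of definition. This gives (a) and (b). For a group of inner type, resp.\ an absolutely simple group, $\Gamma$ acts on the diagram trivially, resp.\ through a subgroup of $S_3$.
\end{proof}

For inner type the multiset can be computed. Let $G$ be split and adjoint, $W$ its Weyl group, and $W_P\subset W$ the Weyl group of a parabolic subgroup $P$. Let $\Lambda$ be the quotient of the weight lattice by the root lattice, and $\beta\colon\Lambda\to\Br(k)$ the Tits homomorphism of $\gamma$; see \S\ref{sec:background}.

Let $\bbT$ be a maximal torus of the simply connected complex group with the same root system. The center of this group is $\Hom(\Lambda,\bbC^\times)\subset\bbT$. Let $t\in\bbT$ be the exponential of the barycenter of an alcove. Its stabilizer in $W$ is trivial. Translation by a coweight permutes the alcoves, so for each central element $z$ there is a unique $w_z\in W$ with $zt=w_z(t)$. For $\lambda\in\Lambda$, set
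\begin{equation}\label{eq:mult}
m_\lambda:=\frac{1}{|\Lambda|}\sum_{z\in\Hom(\Lambda,\bbC^\times)}z(\lambda)^{-1}\cdot\big|(W/W_P)^{w_z}\big|\,.
\end{equation}

\begin{theorem}\label{thm:count}
Let $\cF$ be an exceptional collection on ${}_\gamma(G/P)$, with $G$ split and adjoint. The algebras in $\mathrm{D}(\cF)$ are central, and each class $\delta\in\Br(k)$ occurs among them at most $\sum_{\beta(\lambda)=\delta}m_\lambda$ times. Equality holds for all $\delta$ if $\cF$ has $|W/W_P|$ objects, in particular if $\cF$ is full.
\end{theorem}

\begin{example}[Severi--Brauer varieties]
For $X=\mathrm{SB}(A)$, with $\deg(A)=n$, all the $m_\lambda$ are equal to $1$. So the algebras of every full exceptional collection represent $k,A,\ldots,A^{\otimes(n-1)}$, in some order. If $A$ has period $n$, the objects of any exceptional collection have pairwise distinct Brauer classes. The motive does not show this. For $n=6$, the criterion of \cite{TV} recalled above gives
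$$U(\mathrm{SB}(A))\simeq U(k)^{\oplus2}\oplus U(A)\oplus U(A^{\otimes4})\oplus U(A^{\otimes5})^{\oplus2}\,.$$
When $A$ has period $6$, Theorem \ref{thm:count} shows that no exceptional collection realizes this decomposition, or even its summand $U(k)^{\oplus2}$.
\end{example}

\begin{example}[Flags of ideals]
Let $X$ be the variety of flags of right ideals of $A$ whose successive quotients have reduced dimensions $d_1,\ldots,d_r$, where $\sum_id_i=n=\deg(A)$. Here $\Lambda=\bbZ/n$ and the $w_z$ are the powers of an $n$-cycle. Hence the multiset of a full exceptional collection is obtained by taking, for each $j\in\bbZ/n$,
$$m_j=\frac1n\sum_{e\,\mid\,\gcd(d_1,\ldots,d_r)}c_e(j)\,\frac{(n/e)!}{(d_1/e)!\cdots(d_r/e)!}$$
copies of the division algebra representing $A^{\otimes j}$. Here $c_e(j)$ is the sum of the $j$-th powers of the primitive $e$-th roots of unity.
\end{example}

\begin{remark}[Earlier work]\label{rk:earlier}
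Using \cite{TV}, Raedschelders \cite{Raedschelders} and Novakovi\'c \cite{Novakovic} showed that non-split Severi--Brauer varieties, and certain other twisted flag varieties, have no full exceptional collection with trivial algebras. Panin \cite{Panin} computed the $K$-theory of twisted flag varieties in terms of Tits algebras, by means of the grading of representation rings by central characters. We use the same grading.

The technique of counting Brauer classes in a quotient where distinct classes have become orthogonal appears in Tabuada's \cite[\S6]{Tabuada1} and \cite[\S3]{Tabuada2}. There the quotient is numerical equivalence with $\bbF_p$-coefficients, which sees a single prime. We take instead a quotient of equivariant $K$-theory, which sees all primes together.

The closest work is Polishchuk's \cite{Polishchuk}, over $\bbC$. He linearized exceptional objects, and he observed that evaluating equivariant $K$-theory at a suitable torsion point of a torus makes distinct central characters orthogonal; see \cite[Lem.~2.1--2.2 and Prop.~3.2]{Polishchuk}. For projective spaces, Grassmannians and quadrics, his Theorem 1.1 even determines the specialized classes of a full exceptional collection up to roots of unity. Our Proposition \ref{prop:lattice} is an integral, Galois-equivariant version of his orthogonality, valid in every characteristic and with no hypothesis on fixed points. The linearization and twisting of exceptional objects over non-closed fields is also studied in \cite{BDLM}.
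\end{remark}

\subsection*{Second part}
Let $A$ now be a finite dimensional $k$-algebra. An object $T\in\perf(A)$ is {\em silting} if $\Hom(T,T[a])=0$ for $a>0$ and $T$ generates $\perf(A)$ as a thick subcategory; see \cite{AI}. Tilting complexes are silting. For an object $F$, write $\tp(F):=\End(F)/\rad\,\End(F)$. The analogue of \eqref{eq:multiset} is
$$\mathrm{D}(T):=\{\tp(T_1),\ldots,\tp(T_n)\}\,,$$
where $T_1,\ldots,T_n$ represent the isomorphism classes of indecomposable summands of $T$. Thus $\mathrm{D}(A)$ consists of the endomorphism algebras of the simple $A$-modules. We call $A$ {\em split} if these are all equal to $k$.

\begin{theorem}\label{thm:main2}
Let $k$ be perfect, let $A_0$ be a split finite dimensional $k$-algebra on which $G$ acts by algebra automorphisms, and let $A:={}_\gamma A_0$. Then $\mathrm{D}(T)=\mathrm{D}(A)$ for every silting object $T\in\perf(A)$.
\end{theorem}

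No assumption is made on the global dimension of $A$ or on the length of $T$.

\begin{corollary}\label{cor:derived}
Let $A$ be as in Theorem \ref{thm:main2}, and let $B$ be a $k$-algebra which is $k$-linearly derived equivalent to $A$. Then there is a bijection between the simple $A$-modules and the simple $B$-modules which preserves endomorphism algebras. Equivalently, $A/\rad\,A$ and $B/\rad\,B$ are Morita equivalent.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main2} to the image of $B$ in $\perf(A)$.
\end{proof}

\begin{example}[Truncated tensor algebras]
Let $k$ be perfect, $S$ a finite product of central simple $k$-algebras, and $N$ a finite dimensional $S$-bimodule. The pair $(S,N)$ is a form of a pair $(\prod_i\End(V_i),\bigoplus_{i,j}V_i\otimes N_{ij}\otimes V_j^\vee)$. The automorphisms of the latter which fix the center of $\prod_i\End(V_i)$ form a split reductive group, a quotient of $\prod_i\mathrm{GL}(V_i)\times\prod_{i,j}\mathrm{GL}(N_{ij})$. By Hilbert's Theorem 90, its torsors come from its derived group. Hence Corollary \ref{cor:derived} applies to the algebras $T_S(N)/(N^{\otimes r})$. These include all algebras with radical square zero whose simple modules have central endomorphism algebras.
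\end{example}

\begin{example}[Tilting complexes on Severi--Brauer varieties]
Let $k$ be perfect and $\dim V=n$. The tilting bundle $\bigoplus_{i=0}^{n-1}\cO(i)\otimes V^{\otimes i}$ on $\bbP(V)$ is $\mathrm{PGL}(V)$-equivariant, and its endomorphism algebra is split. Twist it by the torsor of a central simple algebra $C$ of degree $n$. We conclude that $\tp(T)$ is Morita equivalent to $\prod_{i=0}^{n-1}C^{\otimes i}$ for every tilting complex $T$ on $\mathrm{SB}(C)$.
\end{example}

\begin{remark}[What is not proved]
We do not answer the question for arbitrary varieties or algebras: the proofs need the Brauer classes to come from a torsor under $G$. Condition (b) is used only to recover a finite $\Gamma$-set from its permutation lattice. This is impossible for general finite groups; see \cite[Rk.~2.6]{TV}.
\end{remark}

\section{Background on twisting and Galois descent}\label{sec:background}
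Let $\tG\to G$ be the simply connected cover, $Z$ its scheme-theoretic kernel, and $\Lambda:=\Hom(Z_s,\bbG_m)$. The group $\Lambda$ is a finite $\Gamma$-module. We fix a $k_s$-point of $\gamma$. It identifies $({}_\gamma Y)_s$ with $Y_s$, in such a way that the two actions of an element of $\Gamma$ differ by an element of $G(k_s)$. The same holds for algebras.

Let $l\subset k_s$ be a finite extension of $k$ and let $\lambda\in\Lambda$ be fixed by $\mathrm{Gal}(k_s/l)$. There is a nonzero finite dimensional representation $V$ of $\tG_l$ on which $Z$ acts by $\lambda$, for instance inside the regular representation. The group $G_l$ acts on $\End(V^\vee)$, and the {\em Tits class} \cite{Tits} is
\begin{equation}\label{eq:Tits}
\beta_l(\lambda):=[{}_\gamma\End(V^\vee)]\in\Br(l)\,.
\end{equation}
It does not depend on $V$, since for a second choice $V'$ the twist of $\Hom(V^\vee,V'^\vee)$ is an invertible bimodule. We write $\beta:=\beta_k$.

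Let $\sfX$ be the weight lattice of $\tG_s$ and $W$ its Weyl group. In every characteristic, the representation ring of $\tG_s$ is
$$R=\bbZ[\sfX]^W=\bbZ[x_1,\ldots,x_r]\,,$$
where $x_i$ is the sum over the $W$-orbit of the $i$-th fundamental weight; see \cite[VI, \S3.4]{Bourbaki}. The action of $Z$ grades $R$ by $\Lambda$. The $x_i$ are homogeneous and are permuted by $\Gamma$.

\begin{notation}\label{not:I}
Let $I:=(x_1,\ldots,x_r)\subset R$. This ideal is homogeneous and $\Gamma$-stable, and $R/I=\bbZ$ is concentrated in degree $0$. It is {\em not} the augmentation ideal, which is inhomogeneous when $\Lambda\neq0$.
\end{notation}

Let $\cC$ be $\perf(X)$, for a smooth projective $k$-scheme $X$, or $\perf(A)$, for a finite dimensional $k$-algebra $A$. Let $\cC_s$ be the corresponding category over $k_s$. Both are Krull--Schmidt categories, morphisms commute with base change, and $\tp(F_s)=\tp(F)\otimes k_s$. The group $\Gamma$ acts on the isomorphism classes of objects of $\cC_s$.

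\begin{lemma}\label{lem:descent}
Let $F,F'\in\cC$ be indecomposable.
\begin{itemize}
\item[(i)] Suppose that $\tp(F)$ is separable, of degree $d$ over its center $l$. Then $F_s\simeq\bigoplus_\iota E_\iota^{\oplus d}$, where $\iota$ runs over the $k$-embeddings $l\to k_s$. The $E_\iota$ are pairwise non-isomorphic, $\tp(E_\iota)=k_s$, and $\sigma E_\iota\simeq E_{\sigma\iota}$ for $\sigma\in\Gamma$.
\item[(ii)] If $F_s$ and $F'_s$ have a common nonzero summand, then $F\simeq F'$.
\item[(iii)] Every indecomposable $E\in\cC_s$ is a summand of the base change of an indecomposable object of $\cC$, and this base change is a sum of $\Gamma$-conjugates of $E$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), lift idempotents from $\tp(F_s)=\prod_\iota M_d(k_s)$.

For (ii), suppose that $F\not\simeq F'$. Then every composite $F\to F'\to F$ lies in $\rad\,\End(F)$. So every composite $F_s\to F'_s\to F_s$ lies in a nilpotent ideal, and none is a nonzero idempotent.

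For (iii), choose a model of $E$ over a finite Galois extension $l/k$. Its restriction of scalars to $k$ has base change $\bigoplus_{\sigma\in\mathrm{Gal}(l/k)}\sigma E$. Take a suitable indecomposable summand of this restriction.
\end{proof}

The next lemma is due to Conlon \cite{Conlon}. We include its short proof.

\begin{lemma}\label{lem:Conlon}
Let $H$ be a hypoelementary group and $\Omega,\Omega'$ finite $H$-sets. If $\bbZ[\Omega]\simeq\bbZ[\Omega']$ as $H$-modules, then $\Omega\simeq\Omega'$.
\end{lemma}
\begin{proof}
A finite $H$-set is determined by the numbers of fixed points of the subgroups of $H$, and these subgroups are again hypoelementary. So it suffices to recover $|\Omega^H|$ from $\bbZ[\Omega]$. Choose a normal $p$-subgroup $O$ such that $H/O$ is cyclic of order prime to $p$. The quotient of $\bbF_p[\Omega]^O$ by the images of the traces from the proper subgroups of $O$ is the $H/O$-module $\bbF_p[\Omega^O]$. Its Brauer character at a generator of $H/O$ is $|\Omega^H|$.
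\end{proof}

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:count}}\label{sec:proof1}
By an {\em equivariant object} on $Y$ we mean a perfect complex on the stack $[Y/\tG]$. Such an object is represented by a bounded complex of $\tG$-equivariant coherent sheaves; see \cite[Cor.~2.11]{ArB}. We begin with Polishchuk's linearization lemma \cite[Lem.~2.2]{Polishchuk}, which we need over an arbitrary field.

\begin{lemma}\label{lem:linear}
Let $E\in\perf(Y)$ satisfy $\RHom(E,E)=k$. Then $g^\ast E\simeq E$ for all $g\in G(k)$. Moreover, $E$ underlies an equivariant object, which is unique up to isomorphism.
\end{lemma}
\begin{proof}
Let $a,p\colon G\times Y\to Y$ be the action and the projection, and let $q$ be the projection onto $G$. The perfect complex $\cL:=\mathbf{R}q_\ast\mathbf{R}\mathcal{H}om(p^\ast E,a^\ast E)$ has derived fiber $\RHom(E,g^\ast E)$ at a point $g$. Consider the evaluation morphism
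\begin{equation}\label{eq:ev}
q^\ast\cL\otimes p^\ast E\too a^\ast E\,.
\end{equation}
It is invertible on the fiber over the identity $e$. As $Y$ is proper, it is invertible over an open neighborhood of $e$, on which we may assume that $\cL$ is a line bundle. Every geometric point $g$ of the connected group $G$ is a product of two points of this neighborhood, so $g^\ast E\simeq E$. It follows that $\cL$ is a line bundle and that \eqref{eq:ev} is invertible everywhere. Restriction to a rational point gives the first assertion.

Now pull back to $\tG$. We have $\mathrm{Pic}(\tG)=0$, and the invertible functions on the powers of $\tG$ are constant. Hence there is a unique isomorphism $\theta\colon p^\ast E\simeq a^\ast E$ on $\tG\times Y$ which is the identity over $e$. The defect of the cocycle condition for $\theta$ is an invertible function on $\tG\times\tG$ with value $1$ at $(e,e)$, so it is trivial.

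By faithfully flat descent, the $\infty$-category of perfect complexes on $[Y/\tG]$ is the totalization of those on the schemes $\tG^n\times Y$. The pull-backs of $E$ to these schemes have no negative self-extensions, so they span ordinary groupoids. Therefore a lift of $E$ to $[Y/\tG]$ amounts to an isomorphism $\theta$ satisfying the cocycle condition. Such an isomorphism is the identity over $e$, which gives uniqueness.
\end{proof}

The diagonalizable group $Z_s$ acts trivially on $Y_s$. So every equivariant object on $Y_s$ is the direct sum of its weight components, and the Grothendieck group $K_0^{\tG}(Y_s)$ of equivariant objects is a $\Lambda$-graded $R$-module. An exceptional object $E$ on $Y_s$, with the equivariant structure of Lemma \ref{lem:linear}, is indecomposable. Hence it has a single weight $\lambda(E)\in\Lambda$. By uniqueness, the equivariant structure and the weight are compatible with Galois conjugation on $Y_s$.

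Let $\cF$ be an exceptional collection on $X={}_\gamma Y$, and let $\Omega$ be the set of isomorphism classes of indecomposable summands of the objects $(F_i)_s$. By Lemma \ref{lem:descent}(i), $\Omega$ is an exceptional collection on $X_s=Y_s$. Its $\Gamma$-orbits correspond to the objects of $\cF$, and distinct objects in one orbit are completely orthogonal. By Lemma \ref{lem:linear} over $k_s$, the group $G(k_s)$ fixes every exceptional object up to isomorphism. So the Galois actions coming from $X$ and from $Y$ agree on $\Omega$, and we obtain a map of $\Gamma$-sets
\begin{equation}\label{eq:weight}
\Omega\too\Lambda\,,\qquad E\mapsto\lambda(E)\,.
\end{equation}
Let $\Omega_\lambda$ be its fiber over $\lambda$. We first show that \eqref{eq:weight} determines $\mathrm{D}(\cF)$.

\begin{proposition}\label{prop:Tits}
Assume condition (a). Let $F$ be an object of $\cF$, let $E\in\Omega$ be a summand of $F_s$, and let $l\subset k_s$ be the fixed field of the stabilizer of $E$. Then $\End(F)$ is isomorphic, as a $k$-algebra, to the central division $l$-algebra of class $\beta_l(\lambda(E))$.
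\end{proposition}
\begin{proof}
We first descend $E$ to $Y_l$. By Lemma \ref{lem:descent}(iii), there is an indecomposable $F^0\in\perf(Y)$ whose base change is a sum of conjugates of $E$. These conjugates are exceptional and mutually orthogonal, so $F^0$ is exceptional. By Lemma \ref{lem:descent}(i), the center of $\End(F^0)$ is identified with $l$. Let $d$ be the degree of $\End(F^0)$ over $l$.

By (a), the sum of the classes of the $[l:k]$ conjugates of $E$ is the base change of some $x\in K_0(Y)$. Computing the Euler characteristic over $k_s$, we find
$$\chi(F^0,x)=d\,[l:k]\,.$$
On the other hand, each space $\Hom(F^0,-)$ is a vector space over the division algebra $\End(F^0)$. So $\chi(F^0,x)$ is divisible by $d^2[l:k]$, and therefore $d=1$. The idempotent of $l\otimes l$ corresponding to $E$ now cuts out a summand $E^0$ of $(F^0)_l$ with $E^0_s\simeq E$.

Make $E^0$ equivariant by applying Lemma \ref{lem:linear} over $l$, and choose a nonzero representation $V$ of $\tG_l$ of weight $\lambda(E)$. The object $E^0\otimes V^\vee$ has weight zero. Taking $Z$-invariants is exact, so this object is represented by a complex of $G_l$-equivariant sheaves. Its twist is an object $E'\in\perf(X_l)$ with
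$$E'_s\simeq E^{\oplus\dim V}\,,\qquad\End(E')\simeq{}_\gamma\End_{Y_l}(E^0\otimes V^\vee)={}_\gamma\End(V^\vee)\,.$$
The second formula is flat base change along $\gamma\colon\mathrm{Spec}(l)\to BG_l$.

By Lemma \ref{lem:descent}(i), the center of $\End(F)$ is also identified with $l$. Thus $F_l$ has an indecomposable summand, with endomorphism algebra $\End(F)$, whose base change is a sum of copies of $E$. By Lemma \ref{lem:descent}(ii) over $l$, the object $E'$ is a sum of copies of this summand. Hence ${}_\gamma\End(V^\vee)$ is a matrix algebra over $\End(F)$.
\end{proof}

Next we compare \eqref{eq:weight} with an invariant which involves no collection. Using the ideal of Notation \ref{not:I}, set
$$M:=K_0^{\tG}(Y_s)\big/I\cdot K_0^{\tG}(Y_s)=\bigoplus_{\lambda\in\Lambda}M_\lambda\,.$$
The group $\Gamma$ acts on $M$, and $\sigma M_\lambda=M_{\sigma\lambda}$.

\begin{proposition}\label{prop:lattice}
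The map $\bbZ[\Omega]\to M$, $E\mapsto[E]$, is $\Gamma$-equivariant, sends $\bbZ[\Omega_\lambda]$ into $M_\lambda$, and is injective. If $\cF$ is full, it is bijective.
\end{proposition}
\begin{proof}
The first two assertions hold by construction. Order $\Omega=\{E_1,\ldots,E_N\}$ so that $\RHom(E_j,E_i)=0$ for $j>i$. For an equivariant object $C$, the spaces $\Hom_{Y_s}(E_j,C[a])$ are representations of $\tG_s$. Let $\chi_j(C)\in R$ be their alternating sum. We have $R$-linear maps
\begin{equation}\label{eq:split}
R^N\too K_0^{\tG}(Y_s)\too R^N\,,
\end{equation}
given by $(r_i)\mapsto\sum_ir_i[E_i]$ and by $x\mapsto(\chi_j(x))$. Their composite is unitriangular. It remains invertible modulo $I$, which proves injectivity.

Suppose that $\cF$ is full. Then $\Omega$ generates $\perf(Y_s)$. Given an equivariant object $C_N$, define equivariant objects by descending induction:
$$C_{j-1}:=\mathrm{cone}\big(\RHom_{Y_s}(E_j,C_j)\otimes E_j\too C_j\big)\,.$$
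The complex underlying $C_{j-1}$ is right orthogonal to $E_j,\ldots,E_N$. Hence $C_0=0$ and $[C_N]=\sum_j\chi_j(C_j)[E_j]$. So the first map in \eqref{eq:split} is surjective, and so is its reduction modulo $I$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main1}}
Let $\Omega$ and $\Omega'$ be the $\Gamma$-sets attached to $\cF$ and $\cF'$. By semiorthogonality, both embed into $K_0(Y_s)$. So $\Gamma$ acts on them through the hypoelementary group of condition (b).

(i) Let $\Gamma_\lambda$ be the stabilizer of $\lambda\in\Lambda$. Proposition \ref{prop:lattice} gives isomorphisms of $\Gamma_\lambda$-modules
$$\bbZ[\Omega_\lambda]\simeq M_\lambda\simeq\bbZ[\Omega'_\lambda]\,.$$
By Lemma \ref{lem:Conlon}, the $\Gamma_\lambda$-sets $\Omega_\lambda$ and $\Omega'_\lambda$ are isomorphic. Choose such an isomorphism for one $\lambda$ in each $\Gamma$-orbit of $\Lambda$, and extend equivariantly. This gives an isomorphism of $\Gamma$-sets $\Omega\simeq\Omega'$ over $\Lambda$. It matches orbits, stabilizers and weights, so $\mathrm{D}(\cF)=\mathrm{D}(\cF')$ by Proposition \ref{prop:Tits}.

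(ii) Now $\Gamma$ acts trivially on $\Omega$ and $\Omega'$. By Proposition \ref{prop:Tits}, $\mathrm{D}(\cF)$ consists of $|\Omega_\lambda|$ copies of the central division algebra of class $\beta(\lambda)$, for each $\lambda\in\Lambda^\Gamma$. The same holds for $\cF'$. By Proposition \ref{prop:lattice}, we have $|\Omega_\lambda|\leq\mathrm{rank}(M_\lambda)=|\Omega'_\lambda|$. \qed

\subsection*{Proof of Theorem \ref{thm:count}}
The variety $Y=G/P$ satisfies (a), and $\Gamma$ acts trivially on $K_0(Y_s)$. As in the preceding paragraph, $\mathrm{D}(\cF)$ consists of $|\Omega_\lambda|\leq\mathrm{rank}(M_\lambda)$ central division algebras of class $\beta(\lambda)$, for each $\lambda$. Moreover, $\sum_\lambda m_\lambda=|W/W_P|$ is the rank of $K_0(Y_s)$, which is the length of any full collection. It therefore remains to prove that $\mathrm{rank}(M_\lambda)=m_\lambda$.

The group $K_0^{\tG}(Y_s)$ is the representation ring of the preimage of $P_s$ in $\tG_s$, namely $\bbZ[\sfX]^{W_P}$. So $M\otimes\bbC$ is the coordinate ring of the fiber over the origin of
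$$\pi\colon\bbT/W_P\too\bbT/W=\mathrm{Spec}\,\bbC[x_1,\ldots,x_r]=\bbA^r\,.$$
This finite surjective morphism is flat, since its source is irreducible and Cohen--Macaulay and its target is smooth.

A central element $z$ acts on $\bbT$ by translation, and it multiplies functions of degree $\lambda$ by $z(\lambda)$. Thus $\pi$ is equivariant and $z$ acts linearly on $\bbA^r$. Over the fixed subspace $(\bbA^r)^z$, the element $z$ is an automorphism of finite order of the vector bundle $\pi_\ast\cO$. Since this subspace is connected, the trace of $z$ is the same on all fibers.

The subspace $(\bbA^r)^z$ contains the origin and the image of $t$. As $t$ has trivial stabilizer in $W$, the fiber of $\pi$ over the latter point is reduced and is identified with $W_P\backslash W$. The element $z$ acts on it by right multiplication by $w_z$. Comparing the two traces, we obtain
$$\sum_{\lambda\in\Lambda}\mathrm{rank}(M_\lambda)\,z(\lambda)=\big|(W/W_P)^{w_z}\big|\,.$$
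Fourier inversion on $\Lambda$ shows that $\mathrm{rank}(M_\lambda)$ is given by \eqref{eq:mult}. \qed

\section{Proof of Theorem \ref{thm:main2}}
A summand of a silting object may have non-scalar endomorphisms and negative self-extensions, so the argument of Lemma \ref{lem:linear} does not apply. We replace $\tG$ by an extension of it by a unipotent group. Step I compares weights over $A_0$, and Step II passes to the twist $A$.

We use two standard facts. The indecomposable objects of a silting subcategory of a Krull--Schmidt triangulated category form a basis of its Grothendieck group \cite[Thm.~2.27]{AI}. A set of perfect complexes generates the perfect derived category, as a thick subcategory, if and only if its right orthogonal in the unbounded derived category is zero \cite[\S5.3]{Keller}. Since $k$ is perfect, $k_s$ is algebraically closed.

\subsection*{Step I}
We represent objects of $\perf(A_0)$ by bounded complexes of finitely generated projective right modules which are {\em minimal}, that is, whose differentials land in the radical. The open orbit argument in the next proof goes back to \cite{HS,Rouquier}.

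\begin{lemma}\label{lem:extension}
Let $T$ be a minimal complex with $\tp(T)=k$ and $\Hom(T,T[1])=0$. There exist:
\begin{itemize}
\item[(i)] an extension $H_T$ of $\tG$ by a smooth connected unipotent $k$-group;
\item[(ii)] an action of $H_T$ on the complex $T$, compatible with its action on $A_0$;
\item[(iii)] a lift of $Z\subset\tG$ to a central subgroup of $H_T$, which acts on $T$ by a character $\lambda(T)\in\Lambda^\Gamma$.
\end{itemize}
In particular, $G(k_s)$ fixes the isomorphism class of $T_s$.
\end{lemma}
\begin{proof}
By minimality, the null-homotopic endomorphisms of $T$ form a nilpotent ideal. So the algebra of chain endomorphisms of $T$ is local with residue field $k$. Its unit group is $\bbG_m\times U_T$, where $U_T$ is the smooth connected unipotent group of units congruent to $1$ modulo the radical.

Let $L\subset\tG\times\prod_a\mathrm{GL}(T^a)$ be the group of pairs $(g,\varphi)$ such that $\varphi(xb)=\varphi(x)g(b)$ for $x\in T$ and $b\in A_0$. The kernel of $L\to\tG$ is the smooth connected group $K:=\prod_a\mathrm{Aut}_{A_0}(T^a)$. Being connected, $\tG$ fixes the central idempotents of $A_0/\rad\,A_0$, and hence the isomorphism class of every projective module over $k_s$. So $L\to\tG$ is surjective, and $L$ is smooth and connected.

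The group $L$ acts by conjugation on the scheme $\cD$ of $A_0$-linear differentials on the graded module $T$. Let $d\in\cD$ be the given differential, and work over $k_s$ for a moment. The cokernel of the tangent map at the identity of the orbit morphism $K\to\cD$ is $\Hom(T,T[1])=0$. Hence $K\cdot d$ is open in $\cD$. Since $K$ is normal in $L$, the irreducible variety $L\cdot d$ is a disjoint union of translates of $K\cdot d$, all of them open. Therefore $L\cdot d=K\cdot d$.

It follows that the stabilizer $N\subset L$ of $d$ surjects onto $\tG$, with kernel $\bbG_m\times U_T$. The quotient $N/U_T$ is a central extension of $\tG$ by $\bbG_m$. Its derived group maps to $\tG$ by a central isogeny, which is an isomorphism because $\tG$ is simply connected. Thus $N/U_T=\tG\times\bbG_m$. Let $H_T\subset N$ be the preimage of the first factor. This gives (i) and (ii).

Finally, $Z$ acts trivially on $A_0$, so $z\mapsto(z,\mathrm{id})$ embeds $Z$ into the center of $N$. Write the image of $(z,\mathrm{id})$ in $\tG\times\bbG_m$ as $(z,\lambda(z)^{-1})$. Then $z\mapsto(z,\lambda(z)\,\mathrm{id})$ is the lift required in (iii), with $\lambda(T):=\lambda$.
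\end{proof}

Let $Q_1,\ldots,Q_n$ be the indecomposable projective $A_0$-modules. Since $A_0$ is split, Lemma \ref{lem:extension} applies to each of them.

\begin{proposition}\label{prop:weights}
Let $T_1\oplus\cdots\oplus T_n\in\perf(A_0)$ be a silting object, with the $T_j$ pairwise non-isomorphic and $\tp(T_j)=k$. Then $\lambda(T_1),\ldots,\lambda(T_n)$ is a permutation of $\lambda(Q_1),\ldots,\lambda(Q_n)$.
\end{proposition}
\begin{proof}
We may assume that $k=k_s$. Let $H$ be the fiber product over $\tG$ of all the groups $H_{T_j}$ and $H_{Q_i}$. It is an extension of $\tG$ by a smooth connected unipotent group, and it contains $Z$ as a central subgroup. Its irreducible representations are those of $\tG$, so its representation ring is the $\Lambda$-graded ring $R$.

The group $H$ acts on the $T_j$, on the $Q_i$, and on the simple quotients $S_i$ of the $Q_i$. Consider the elements
$$r_{ij}:=\sum_a(-1)^a\big[\Hom_{A_0}(T_j^a,S_i)^\vee\big]\in R\,.$$
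The element $r_{ij}$ is homogeneous of degree $\lambda(T_j)-\lambda(Q_i)$. We claim that
\begin{equation}\label{eq:det}
\det(r_{ij})=\pm1\,.
\end{equation}

A maximal torus of $H$ maps isomorphically onto a maximal torus of $\tG$. It grades $A_0$, the $Q_i$ and the $T_j$ by $\sfX$. The Grothendieck group of graded perfect complexes is free over $\bbZ[\sfX]$ on the classes $[Q_i]$, and $[T_j]=\sum_ir_{ij}[Q_i]$. For every complex $C$ of graded modules we have
$$\bigoplus_{\mu\in\sfX}\Hom^{\mathrm{gr}}(T_j\langle\mu\rangle,C[a])=\Hom(T_j,C[a])\,,$$
where $\langle\mu\rangle$ is the shift of grading. So the objects $T_j\langle\mu\rangle$ have no morphisms of positive degree between them, and their right orthogonal is zero. They therefore form a silting subcategory of the graded perfect derived category, and their classes generate its Grothendieck group. Hence the matrix $(r_{ij})$ is invertible over $\bbZ[\sfX]$, and its determinant is $\pm e^\mu$ for some $\mu\in\sfX$. This determinant lies in $R=\bbZ[\sfX]^W$. As $\tG$ is semisimple, $\mu=0$, which proves \eqref{eq:det}.

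Reduce $(r_{ij})$ modulo $I$. We obtain an integer matrix of determinant $\pm1$ whose $(i,j)$-entry vanishes unless $\lambda(T_j)=\lambda(Q_i)$. Any nonzero term in the expansion of its determinant provides the required permutation.
\end{proof}

\subsection*{Step II}
Let $T\in\perf(A)$ be silting. Then $T_s$ is silting over $A_s=(A_0)_s$. Its indecomposable summands $E_1,\ldots,E_n$, taken up to isomorphism, form a basis of $K_0((A_0)_s)$.

By Lemma \ref{lem:extension} over $k_s$, the group $G(k_s)$ fixes each $E_j$ up to isomorphism. So the Galois actions coming from $A$ and from $A_0$ permute the $E_j$ in the same way. Since $A_0$ is split, $K_0(A_0)\to K_0((A_0)_s)$ is an isomorphism, and hence both actions fix every $E_j$. By Lemma \ref{lem:descent}, the indecomposable summands of $T$ can then be numbered $F_1,\ldots,F_n$, up to isomorphism, in such a way that $(F_j)_s$ is a sum of copies of $E_j$.

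The same lemma gives indecomposable objects $T_j\in\perf(A_0)$ with $(T_j)_s\simeq E_j^{\oplus d_j}$, where $\tp(T_j)$ is central of degree $d_j$. Their sum is silting, because the vanishing of morphisms and of the right orthogonal can be checked over $k_s$. So the classes $d_j[E_j]$ form a basis of $K_0(A_0)=K_0((A_0)_s)$. This forces $d_j=1$ and $\tp(T_j)=k$. Thus Proposition \ref{prop:weights} applies to the $T_j$.

We now show that
\begin{equation}\label{eq:class}
[\tp(F_j)]=\beta(\lambda(T_j))\quad\text{in }\Br(k)\,.
\end{equation}
The group $H_{T_j}/Z$ is an extension of $G$ by a smooth connected unipotent group. Since $k$ is perfect, $\gamma$ lifts to a torsor $\gamma'$ under it; see \cite[Lem.~1.13]{Sansuc}. Choose a nonzero representation $V$ of $\tG$ of weight $\lambda(T_j)$. Then $H_{T_j}/Z$ acts on $T_j\otimes V^\vee$, and the twist $F':={}_{\gamma'}(T_j\otimes V^\vee)$ is a bounded complex of projective modules over ${}_{\gamma'}A_0=A$.

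The algebra of chain endomorphisms of $T_j\otimes V^\vee$ has semisimple quotient $\End(V^\vee)$, on which $H_{T_j}/Z$ acts through $G$. Hence $\tp(F')\simeq{}_\gamma\End(V^\vee)$. On the other hand, $F'_s$ is a sum of copies of $E_j$. By Lemma \ref{lem:descent}(ii), $F'$ is a sum of copies of $F_j$. So ${}_\gamma\End(V^\vee)$ is a matrix algebra over $\tp(F_j)$, which proves \eqref{eq:class}.

Consequently, $\mathrm{D}(T)$ consists of the central division algebras of classes $\beta(\lambda(T_j))$. The same argument for the silting object $A$ shows that $\mathrm{D}(A)$ consists of those of classes $\beta(\lambda(Q_i))$. By Proposition \ref{prop:weights}, the two multisets are equal. \qed

\end{document}
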